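# A short proof of the Boileau–Boyer–Gordon characterisation of ADE links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boileau, Boyer and Gordon proved that a prime strongly quasipositive link is simply laced arborescent if and only if it is definite and is the closure of a braid $\delta_n^2P$, where $\delta_n$ is the dual Garside element and $P$ is a positive word in the band generators. We give a short elementary proof. We choose $P$ as short as possible, allowing the number of strands to grow, and show that $P$ can then be taken to be a power of a single generator. The theorem reduces to the inequality $1/p+1/q+1/r>1$. The proof uses neither primeness nor the classification of definite positive braids.

## 1. Introduction

Links are oriented and lie in $S^3$. A link $L$ with $\mu$ components is *definite* if its signature and genus satisfy $|\sigma(L)|=2g(L)+\mu-1$. In the braid group $B_n$, $n\ge2$, put

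$$
\delta_n=\sigma_1\sigma_2\cdots\sigma_{n-1},\qquad
a_{rs}=a_{sr}=(\sigma_r\cdots\sigma_{s-2})\,\sigma_{s-1}\,(\sigma_r\cdots\sigma_{s-2})^{-1}\quad(1\le r<s\le n).
$$

The $a_{rs}$ are the band generators of Birman, Ko and Lee [3]. A *word* will always mean a possibly empty product of band generators, without inverses. Closures of words are the *strongly quasipositive* links. The *BKL-exponent* $k(L)$ of such a link is the largest $k$ for which $L$ is the closure of $\delta_n^kP$ for some $n\ge 2$ and some word $P$. Since $\delta_n$ is itself a word, $k(L)\ge2$ means exactly that $L$ is the closure of some $\delta_n^2P$.

An *ADE link*, or *simply laced arborescent link*, is the boundary of the plumbing of positive Hopf bands along one of the Dynkin diagrams $A_\ell$, $D_\ell$, $E_6$, $E_7$, $E_8$. These links are the closures of the following braids:

$$
\begin{aligned}
A_\ell&:\quad \sigma_1^{\ell+1} &&(\ell\ge1),\\
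D_\ell&:\quad \sigma_1^{\ell-2}\sigma_2\sigma_1^{2}\sigma_2 &&(\ell\ge4),\\
E_\ell&:\quad \sigma_1^{\ell-3}\sigma_2\sigma_1^{3}\sigma_2 &&(\ell=6,7,8).
\end{aligned}\tag{1}
$$

Indeed, the usual Seifert surface of $\sigma_1^{\ell+1}$ is a linear plumbing of $\ell$ Hopf bands. That of $\sigma_1^p\sigma_2\sigma_1^r\sigma_2$ comes from that of $\sigma_1^{p+r}$ by plumbing one more Hopf band across the $p$-th; see [1, §2].

**Theorem.** *For a link $L$ the following are equivalent.*

*(a) $L$ is an ADE link.*

*(b) $L$ is definite and is the closure of $\delta_n^2P$ for some $n\ge2$ and some word $P$.*

### Previous work

For prime $L$ this is the main theorem of Boileau, Boyer and Gordon [2, Theorem 1.5]. Their proof occupies Sections 2–8 of [2] and treats $n=3$, $n=4$ and $n\ge5$ separately. It uses the signature formulas of Murasugi and Erle for 3-braids, uniqueness theorems for the lattices $E_6,E_7,E_8$, and a long case analysis to show that $L$ is a positive braid link. It then applies Baader's theorem [1] that prime definite positive braid links are ADE links, which is itself proved by a case analysis.

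Fernandez Vilanova later obtained related classifications for checkerboard graph links [4] and for basket links with symmetrised Seifert form of type $A$ [5]. I know of no earlier proof of the theorem above other than the one in [2].

### What is new

The contribution of this paper is the proof. In [2] a Markov move is used to make the number of strands as small as possible. We use it in the opposite direction, to make $P$ as short as possible. A short argument about one triangle then shows that $P$ can be taken to be a power of one generator (Proposition 4). This replaces the case analyses, the lattice theory, the signature formulas and the appeal to Baader's theorem. It also shows that primeness need not be assumed.

Our three preparatory lemmas have counterparts in [2], and we prove each from scratch. Lemma 1 is a form of the destabilisation in [2, Lemmas 2.3 and 2.4]. Lemma 2 obtains the Seifert matrix of [2, Lemma 4.2] from one crossing count. Lemma 3 obtains the three obstructions of [2, Lemmas 5.2–5.4] from one inequality.

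Apart from the list (1), we use only the band relations (2) and (3) below, the invariance of braid closures under Markov moves, and textbook facts about Seifert matrices [6, Chapters 6 and 8].

## 2. Three moves

Write $\beta\approx\beta'$ if two braids have isotopic closures, and regard $B_n$ as a subgroup of $B_{n+1}$ in the usual way.

Label the vertices of an $n$-gon by $\mathbb Z/n$ and identify $a_{rs}$ with the chord joining $r$ and $s$. A chord is a *side* if its endpoints are adjacent modulo $n$, and a *diagonal* otherwise. Let $\tau$ be the rotation $a_{rs}\mapsto a_{r+1,s+1}$, applied to words letter by letter. We use two standard relations from [3], where the strands are numbered in the opposite order:

$$
\delta_n\,a\,\delta_n^{-1}=\tau(a)\qquad\text{for every chord }a,\tag{2}
$$

$$
a_{rs}a_{st}=a_{st}a_{tr}=a_{tr}a_{rs}\qquad\text{for distinct }r,s,t\text{ in cyclic order.}\tag{3}
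$$

Write $a\to b$ if $a=a_{rs}$ and $b=a_{st}$ for some distinct $r,s,t$ in cyclic order. The relations $a\to b$ and $b\to a$ never hold together.

By (2), conjugation gives two moves, *rotation* and *cycling*:

$$
\delta_n^2P\approx\delta_n^2\,\tau(P),\qquad\qquad
\delta_n^2\,aP\approx\delta_n^2\,P\,\tau^2(a).
$$

The third move trades sides for strands.

**Lemma 1.** *If $n\ge2$, $k\ge0$ and $Q\in B_n$, then $\delta_n^2\,\sigma_{n-1}^k\,Q\approx\delta_{n+k}^2\,Q$.*

*Proof.* We have
$$\delta_{n+1}^2=\delta_n\sigma_n\delta_{n+1}=\delta_n\delta_{n+1}\sigma_{n-1}=\delta_n^2\sigma_n\sigma_{n-1}.$$
So for $k\ge1$, the braid relation and a Markov destabilisation give

$$
\delta_{n+1}^2\,\sigma_n^{k-1}Q
=\delta_n^2\,\sigma_{n-1}^{k-1}\,\sigma_n\,\sigma_{n-1}\,Q
\approx\delta_n^2\,\sigma_{n-1}^{k}\,Q .
$$

The lemma follows by induction on $k$. ∎

## 3. The Seifert form

To a chord oriented from $r$ to $s$ we associate the vector $v=e_r-e_s\in\mathbb R^n$ and the cyclic interval
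$$I=[r,s)=\{r,r+1,\dots,s-1\}\subset\mathbb Z/n.$$
For $x\in\mathbb R^n$ write $x(I)=\sum_{j\in I}x_j$. Thus $v(I)=1$.

**Lemma 2.** *Let $P=a_1\cdots a_m$ be a word in $B_n$. Orient its letters arbitrarily, and let $v_i$ and $I_i$ be the associated vectors and intervals. The closure of $\delta_n^2P$ is definite if and only if the quadratic form*

$$
\Phi(x,\lambda)=\tfrac12|x|^2+\sum_{i}\lambda_i\,x(I_i)+\sum_{h\le i}\lambda_h\lambda_i\,v_h(I_i)\tag{4}
$$

*is positive definite on $\{x\in\mathbb R^n:\sum_j x_j=0\}\times\mathbb R^m$.*

*Proof.* Reversing $a_i$ negates $v_i$ and replaces $I_i$ by its complement. Since $x$ and all the $v_h$ have coordinate sum zero, this amounts to negating $\lambda_i$. We may therefore orient every chord from its smaller to its larger endpoint in $\{1,\dots,n\}$.

We first find a Seifert matrix for the closure $L$ of $W\delta_n$, where $W$ is any word, of length $N$ say. Until the last paragraph of the proof, $v_i$ and $I_i$ refer to the $i$-th letter of $W\delta_n$.

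*The surface.* We use Rudolph's braided surface [7], in explicit coordinates. Let the three axes point to the right, upwards, and towards the viewer. Braids are read upwards. Take the discs
$$D_j=\{j\}\times[0,N+n]\times[-1,0],\qquad 1\le j\le n.$$
If the $i$-th letter is $a_{rs}$ with $r<s$, join $(r,i,0)$ to $(s,i,0)$ by the semicircle with unit tangent $(\sin\theta,0,\cos\theta)$, $0\le\theta\le\pi$. Thicken this core to a narrow band in the direction $(0,-\cos\theta,\sin\theta)$. The band passes in front of the intermediate discs, and its two edges form one positive crossing, so it realises $a_{rs}$. The result is a connected Seifert surface $F$ for $L$.

The surface $F$ deformation retracts to the graph $G$ formed by the cores and the front edges of the discs. The front edges and the cores of the final $\delta_n$ form a spanning tree of $G$. So if $\xi_i$ denotes the multiplicity of the $i$-th core in a cycle $\xi$, then $\xi_1,\dots,\xi_N$ are free coordinates on $H_1(F)$.

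*The linking numbers.* The constant vector $\nu=(1,-1,0)$ is transverse to $F$ along $G$. This is clear on the discs, and on the cores it follows from

$$
\det\begin{pmatrix}1&-1&0\\ \sin\theta&0&\cos\theta\\ 0&-\cos\theta&\sin\theta\end{pmatrix}=1 .
$$

The Seifert form is therefore $\operatorname{lk}(\xi',\eta)$, where $\xi'$ is the translate of $\xi$ by a small positive multiple of $\nu$. In the viewer's projection, $\xi'$ is $\xi$ shifted slightly to the right and down.

We count the crossings of $\eta$ over $\xi'$. They occur where the $i$-th core passes over the shifted front edge of $D_j$, for $j\in I_i$. A rightward strand over an upward strand counts $+1$. This crossing thus contributes $\eta_i$ times the upward multiplicity of $\xi$ on the front edge of $D_j$ just above height $i$. Since $\xi$ is a cycle, that multiplicity is the $j$-th coordinate of $-\sum_{h\le i}\xi_hv_h$.

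The letter $\sigma_j$ of the final $\delta_n$ contributes nothing, because its interval is $\{j\}$ and no higher band meets $D_j$. Hence

$$
\operatorname{lk}(\xi',\eta)=-\sum_{h\le i\le N}\xi_h\,\eta_i\,v_h(I_i).\tag{5}
$$

*Definiteness.* The Seifert matrix (5) is triangular with diagonal entries $-1$, so the Alexander polynomial of $L$ is nonzero and has breadth $N$. Every Seifert surface for $L$ is therefore connected with first Betti number at least $N$, which gives $N=2g(L)+\mu-1$. Thus $L$ is definite if and only if the form $\sum_{h\le i\le N}\xi_h\xi_iv_h(I_i)$ is definite. As its diagonal coefficients are $1$, this means positive definite.

Now take $W=\delta_nP$, so that $W\delta_n\approx\delta_n^2P$. Put $x=\sum_{j<n}\xi_j(e_j-e_{j+1})$ and $\lambda_i=\xi_{n-1+i}$. The terms involving only the letters of the initial $\delta_n$ sum to
$$\sum_{j<n}\xi_j^2-\sum_{j<n-1}\xi_j\xi_{j+1}=\tfrac12|x|^2.$$
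The remaining terms give the two sums in (4). ∎

**Lemma 3.** *Suppose that $\delta_n^2P$ has definite closure. If a diagonal $a$ occurs somewhere before a diagonal $b$ in $P$, then $a=b$ or $a\to b$. In particular, $a$ and $b$ share an endpoint.*

*Proof.* Orient $a$ from $r$ to $s$, so that its interval is $I=[r,s)$. Orient $b$ and call its interval $J$. Put

$$
c=(e_r-e_s)(J),\qquad k=\min\bigl(|I\setminus J|,\ |J\setminus I|\bigr).
$$

Let $\lambda$ be $1$ at $a$, $-1$ at $b$, and $0$ elsewhere. Let $x$ be $-1$ at $k$ points of $I\setminus J$, $+1$ at $k$ points of $J\setminus I$, and $0$ elsewhere. Then $\Phi(x,\lambda)=k-2k+(2-c)$, and this is positive by Lemma 2. So, for every choice of the two orientations,

$$
c+k\le1.\tag{6}
$$

Suppose that $J$ contains both or neither of $r,s$. Reversing $b$ if necessary, we may assume it contains neither. Then $J$ lies in one of the two open arcs between $r$ and $s$. Reversing $a$ if necessary, we get $I\cap J=\emptyset$. Now $c=0$, and $k\ge2$ because $a$ and $b$ are diagonals. This contradicts (6).

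We may therefore assume that $r\in J$ and $s\notin J$. Then $c=1$, so $k=0$, and one of $I,J$ contains the other. Reversing both chords preserves $c=1$ and reverses the inclusion, so we may assume $I\subset J$. Since $s-1\in J$ and $s\notin J$, we have $J=[t,s)$ for some $t$. Either $t=r$ and $a=b$, or $r,s,t$ are in cyclic order and $a\to b$. ∎

## 4. Shortest words

**Proposition 4.** *If $L$ satisfies (b), then for some $n\ge2$ it is the closure of $\delta_n^2$, or of $\delta_n^2a^m$ with $a$ a diagonal and $m\ge1$.*

*Proof.* Among all pairs $(n,P)$ for which $L$ is the closure of $\delta_n^2P$, choose one in which $P$ has the fewest letters. Fix this $n$, and call a word $P'$ in $B_n$ *shortest* if it has the same length as $P$ and $\delta_n^2P'\approx\delta_n^2P$. Rotation, cycling and relation (3) take shortest words to shortest words.

A shortest word contains no side. Otherwise we could cycle that side to the front, rotate it to $\sigma_{n-1}$, and remove it by Lemma 1, obtaining a shorter word on $n+1$ strands. Hence **Lemma 3 applies to any two letters of any shortest word.**

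If $P$ is empty or a power of one letter, we are done. Otherwise it has two consecutive distinct letters, and after cycling we may write $P=abR$ with $a\ne b$. By Lemma 3, $a=a_{rs}$ and $b=a_{st}$ with $r,s,t$ in cyclic order. Let $c=a_{tr}$ be the third edge of this triangle. By (3), the words

$$
abR,\qquad bcR,\qquad caR
$$

are all shortest. In particular $a,b,c$ are diagonals, and their roles may be permuted cyclically.

*The word $R$ is empty.* Suppose that $d$ is a letter of $R$. By Lemma 3, $d$ shares an endpoint with each of $a,b,c$. No vertex lies on all three edges of a triangle, so both endpoints of $d$ lie in $\{r,s,t\}$. Thus $d$ is one of $a,b,c$, and by symmetry we may assume $d=a$. Then $b$ occurs before a copy of $a$ in $abR$, so $b\to a$. This contradicts $a\to b$.

*The word $ab$ can be replaced by a square.* Cycling $ab$ gives the shortest word $b\,\tau^2(a)$. By Lemma 3, the set $\{s,t\}$ meets $\{r+2,s+2\}$. Since $a$ and $b$ are diagonals, $r+2$ lies in the arc $(r,s]$ and $s+2$ lies in the arc $(s,t]$. Hence $s=r+2$ or $t=s+2$.

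The same argument applies to $bc$ and $ca$. So among any two of the three arcs cut out by $r,s,t$, one has length $2$. It follows that at least two of the arcs have length $2$. By symmetry we may assume that both $s=r+2$ and $t=s+2$. Then $\tau^2(a)=b$, and so $b\,\tau^2(a)=b^2$ is a shortest word. ∎

## 5. Proof of the theorem

**(b) implies (a).** Apply Proposition 4. In its first case, Lemma 1 gives $\delta_n^2\approx\delta_2^2\sigma_1^{n-2}=\sigma_1^n$, so $L$ has type $A_{n-1}$.

In the second case, $L$ is the closure of $\delta_n^2a^m$. After a rotation, $a=a_{1,p+1}$ and $n=p+q$ with $p,q\ge2$. Put $r=m+1\ge2$.

Evaluate (4) with every $I_i$ equal to $I=\{1,\dots,p\}$ and every $\lambda_i$ equal to $1$. Take $x_j=-mq/n$ for $j\in I$ and $x_j=mp/n$ otherwise. By Lemma 2,

$$
0<\Phi(x,\lambda)=\frac{m^2pq}{2n}-\frac{m^2pq}{n}+\frac{m(m+1)}2 .
$$

This says that $n/(pq)>m/(m+1)$, that is,

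$$
\frac1p+\frac1q+\frac1r>1.\tag{7}
$$

Next we reduce to three strands. We use Lemma 1, then the rotation $\tau^2$ in $B_{p+1}$, and then Lemma 1 again:

$$
\delta_{p+q}^2\,a_{1,p+1}^{\,r-1}
\;\approx\;\delta_{p+1}^2\,\sigma_p^{q-1}a_{1,p+1}^{\,r-1}
\;\approx\;\delta_{p+1}^2\,\sigma_1^{q-1}\sigma_2^{r-1}
\;\approx\;\delta_3^2\,\sigma_2^{p-2}\sigma_1^{q-1}\sigma_2^{r-1}.
$$

With $\Delta=\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2$, the last braid is

$$
\beta(p,q,r)=\Delta\,\sigma_2^{p-1}\sigma_1^{q-1}\sigma_2^{r-1}.
$$

Conjugation by $\Delta$ exchanges $\sigma_1$ and $\sigma_2$, so

$$
\beta(p,q,r)=\sigma_1^{p-1}\Delta\,\sigma_1^{q-1}\sigma_2^{r-1}
\approx\Delta\,\sigma_1^{q-1}\sigma_2^{r-1}\sigma_1^{p-1}
\approx\beta(q,r,p).
$$

By (7), one of $p,q,r$ equals $2$. After a cyclic permutation we may assume $q=2$. Then

$$
\beta(p,2,r)=\sigma_2\sigma_1\sigma_2^{p}\sigma_1\sigma_2^{r-1}
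\approx\sigma_1^p\sigma_2\sigma_1^r\sigma_2,
\qquad \frac1p+\frac1r>\frac12 .
$$

The closure is symmetric in $p$ and $r$, so assume $p\ge r$. Either $r=2$, or $r=3$ and $p\in\{3,4,5\}$. By (1), $L$ has type $D_{p+2}$ in the first case and $E_{p+3}$ in the second.

**(a) implies (b).** The symmetrised Seifert matrix of an ADE plumbing $F$ is, up to sign and choice of basis, the Cartan matrix of the diagram, which is definite. Hence
$$|\sigma(L)|=b_1(F)\ge2g(L)+\mu-1\ge|\sigma(L)|,$$
and $L$ is definite. By (2), the braids in (1) have the required form:

$$
\sigma_1^{\ell+1}=\delta_2^2\,\sigma_1^{\ell-1},\qquad
\sigma_1^p\sigma_2\sigma_1^r\sigma_2=\sigma_1^{p-1}\delta_3\,\sigma_1^{r-1}\delta_3=\delta_3^2\,\sigma_2^{p-1}a_{13}^{\,r-1}.
$$

This completes the proof. ∎
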